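\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SWF}{\operatorname{SWF}}
\newcommand{\qbar}{\overline{q}}
\newcommand{\qubar}{\underline{q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\Large\textsc{Defaults, Appeals\\ and the Complexity of Contract Regulation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many default contracts a regulator needs when two informed parties
bargain away from whatever the law prescribes. \citet{HN} show that with two
states and no externalities, one default implements the first best whenever any
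mechanism does. We prove the sharp version of this result for every number of
states $n$: $\fl{n^2/4}$ defaults suffice, and fewer may not. With externalities,
and without any continuity assumption, the exact number is
$\max\{n,\fl{n^2/4}\}$. Under increasing differences the two numbers fall to
$n-1$ and $n$. In each case the regulator needs only a baseline default and a
sequence of rights to appeal against it. On a possibly infinite state space with
Lipschitz preferences, the worst-case welfare cost of using only $k$ defaults has
exact order $k^{-1/2}$ in general, $k^{-1}$ when the first best is implementable,
and $k^{-2}$ under increasing differences.

\vspace{3mm}
\noindent\textbf{JEL:} D82, D86, D63
\end{abstract}

\section{Introduction}

The law often gives a party more than one fallback. A buyer who receives
defective goods may reject them, or may keep them and claim damages. Even if the
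dispute is settled privately, each alternative matters, because it changes who
gains from the settlement. Each alternative must also be drafted and
administered. A lawmaker therefore has reason to ask how short the list can be.

\citet{HN} give an answer for the smallest case. Their regulator uses
\emph{default delegation}: it announces which terms it will enforce and names one
default, from which a worker and a firm then bargain. Their Proposition~2 shows
that this is as good as any mechanism for reaching the first best, provided that
there are two states of the world, no externalities, and continuous preferences.
They also observe that the conclusion fails with three states.

This leaves two questions. First, what replaces the single default when the
number of states and the social objective are arbitrary? Second, how much welfare
is lost by a regulator who keeps the list of defaults short anyway?

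Our first contribution answers the first question exactly. We add one instrument
to default delegation, the \emph{appeal}. A designated party may set aside the
prevailing default, in which case the opposing party picks a replacement from a
published list. With $n$ states, everything that any mechanism implements is
implemented, in all equilibria, by a baseline default and at most $n-1$ appeals
that mention at most $\max\{n,\fl{n^2/4}\}$ contracts in total. This holds for
first-best and second-best outcomes alike, with or without externalities. For
continuous preferences and a first best without externalities, the bound is
$\fl{n^2/4}$, which at $n=2$ is the result of Hitzig and Niswonger. Under
increasing differences the two bounds become $n$ and $n-1$. None of these four
bounds can be lowered for any $n$, whatever game form is used.

Our second contribution is a set of welfare guarantees that do not depend on the
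number of states. When preferences are Lipschitz in the state, $k$ defaults come
within $O(k^{-1/2})$ of the best mechanism. The gap is $O(k^{-1})$ if the first
best is implementable, and $O(k^{-2})$ under increasing differences. All three
rates are optimal. In the quadratic model of platform work we compute the loss
exactly, and find that a second default removes fifteen sixteenths of it.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:first} treats exact
implementation, Section~\ref{sec:second} treats welfare with a limited number of
defaults, and Section~\ref{sec:discussion} concludes. The proofs are collected in
Appendix~\ref{sec:proofs}.

\paragraph{Related literature.}
The model and the two-state theorem are due to \citet{HN}. Our starting point,
like theirs, is the characterization of implementation with renegotiation by
\citet{MM}, whose direct mechanism has one outcome for each of the $n^2$ pairs of
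reports. Applying the two-state theorem to each pair of states reduces the count
to $n(n-1)/2$ in the continuous case. \citet{SW} develop a first-order approach
to the same implementation problem and give conditions under which noncontingent
contracts or option contracts are optimal. Simple contracts also solve the
hold-up problems in \citet{ADR}, \citet{NS} and \citet{ER}, while \citet{Segal}
shows how a complex environment erodes the value of contracting. We do not claim
the implementability criterion as new. Our contribution is the exact worst-case
size of an implementing mechanism, together with the welfare rates.

The number $\fl{n^2/4}$ has a combinatorial precedent. \citet{MR} prove that for
$n\ge4$ it is the largest size of an inclusion-minimal family of linear orders on
$n$ objects that ranks every pair both ways; see \citet{PTW} for a related
problem about separating sets. The bipartite pattern in our quadratic lower bound
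is borrowed from this literature. The theorem of Maurer and Rabinovitch bounds
the number of default \emph{qualities} needed in our model. It does not bound the
number of default \emph{contracts} by the same amount, since one quality may have
to be offered with several transfers, and our upper bound uses a different
argument. Finally, building a function from maxima and minima of simpler ones is
a classical idea, familiar from the lattice form of the Stone--Weierstrass
theorem and from \citet{Ov}.

\section{Model}\label{sec:model}

Apart from appeals, the setting is that of \citet{HN}.

\paragraph{Contracts.}
A contract between a worker ($w$) and a firm ($f$) is a pair $(q,c)$. The quality
$q$ lies in an interval $X\subseteq\R$, and $c\in\R$ is a payment to the worker.

\paragraph{Preferences.}
In state $\theta\in\Theta\subset\R$, the parties' utilities are
$U_w=u_w(q;\theta)+c$ and $U_f=u_f(q;\theta)-c$. Social welfare is
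\begin{equation}\label{eq:swf}
\SWF(q,c;\theta)=U_f+U_w-\beta(U_f-U_w)^2+\gamma U_r(q;\theta),
\qquad \beta,\gamma\ge0,
\end{equation}
where $U_r$ is an externality. A $\beta$-SWF has $\beta>0$ and $\gamma=0$. We
work with
\[
s=u_w+u_f \qquad\text{and}\qquad v=(1-\delta)u_w-\delta u_f,
\]
where $\delta\in[0,1]$ is the worker's bargaining weight. Every pair $(s,v)$
arises from some preferences, namely $u_w=\delta s+v$ and $u_f=(1-\delta)s-v$.

We say that $v$ has \emph{increasing differences} if $v(q;\theta')-v(q;\theta)$
is nondecreasing in $q$ whenever $\theta'>\theta$. For smooth preferences, the
supermodularity condition in Corollary~1 of \citet{HN} implies this property,
possibly after reversing the quality axis.

\paragraph{Information.}
Both parties observe $\theta$. The regulator knows everything except $\theta$.

\paragraph{Bargaining.}
The regulator enforces only qualities in a \emph{delegation set} $\Q\subseteq X$,
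for which we require that $S(\theta)=\max_{q\in\Q}s(q;\theta)$ exist. Starting
from a default $d=(q_d,c_d)\in\Q\times\R$, the parties Nash bargain to a quality
$q_\theta$ that attains $S(\theta)$. If there are several, we fix the selection
that the regulator intends, independently of the default. The worker obtains her
default utility plus the share $\delta$ of the gain $S(\theta)-s(q_d;\theta)$.
Final payoffs are therefore
\begin{equation}\label{eq:payoffs}
U_w=\delta S(\theta)+V(d;\theta),\qquad
U_f=(1-\delta)S(\theta)-V(d;\theta),
\end{equation}
where $V(d;\theta)=v(q_d;\theta)+c_d$.

Given $\Q$, an outcome rule $(q_\theta,c_\theta)_{\theta\in\Theta}$ is thus
described by the worker's \emph{premium}
$\varphi(\theta)=U_w(q_\theta,c_\theta;\theta)-\delta S(\theta)$. The premium that
equalizes payoffs is $\tau=(\frac12-\delta)S$, and welfare in state $\theta$ is
\begin{equation}\label{eq:welfare}
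S(\theta)+\gamma U_r(q_\theta;\theta)-4\beta\bigl(\varphi(\theta)-\tau(\theta)\bigr)^2 .
\end{equation}

\paragraph{The regulator's problem: Mechanisms and appeals.}
A \emph{mechanism} consists of a delegation set $\Q$, strategy sets $M_w$ and
$M_f$, and a function $g:M_w\times M_f\to\Q\times\R$. The parties play $g$ and
then bargain from the default it selects. Games with several stages are included
through their normal forms. A mechanism \emph{uses $k$ defaults} if the range of
$g$ has $k$ elements. Default delegation is the case $k=1$.

A \emph{default delegation with appeals} consists of $\Q$, a baseline default
$d_0$, and appeals $(i_1,D_1),\dots,(i_J,D_J)$. Here $i_j\in\{w,f\}$, and $D_j$ is
a finite nonempty list of defaults. Its \emph{size} is $1+\sum_j|D_j|$, which is
at least the number of defaults it uses.

\paragraph{Timing of appeals.}
Appeals are offered in the order $J,J-1,\dots,1$. At stage $j$, party $i_j$
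either passes or appeals. If it appeals, the other party chooses a default from
$D_j$ and the procedure ends. If everyone passes, the default is $d_0$. By
\eqref{eq:payoffs} the worker wants $V$ high and the firm wants it low. Backward
induction therefore gives the premium $\varphi_J$, where $\varphi_0=V(d_0;\cdot)$
and
\begin{equation}\label{eq:recursion}
\varphi_j(\theta)=
\begin{cases}
\max\{\varphi_{j-1}(\theta),\ \min_{d\in D_j}V(d;\theta)\} & \text{if } i_j=w,\\[2pt]
\min\{\varphi_{j-1}(\theta),\ \max_{d\in D_j}V(d;\theta)\} & \text{if } i_j=f.
\end{cases}
\end{equation}

\section{First-Best Analysis}\label{sec:first}

In this section $|\Theta|=n$ with $2\le n<\infty$. We first state a result for
arbitrary outcome rules. We then apply it to equity and to externalities, and
show that it cannot be improved.

\begin{definition}[Implementation]
A mechanism \emph{implements} an outcome rule if in every state some pure Nash
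equilibrium leads, after bargaining, to the prescribed contract. It \emph{fully
implements} the rule if, in addition, every pure or mixed Nash equilibrium does
so with probability one. It implements a $\SWF$ if it implements a
\emph{first-best} rule, that is, one that maximizes \eqref{eq:swf} over
$X\times\R$ in every state.
\end{definition}

The following necessary condition holds on any state space.

\begin{proposition}[\citealp{MM}]\label{prop:MM}
Suppose a mechanism implements the premium $\varphi$. Then for all
$x,y\in\Theta$, not necessarily distinct, it uses a default $d$ with
\begin{equation}\label{eq:MM}
V(d;x)\ge\varphi(x)\qquad\text{and}\qquad V(d;y)\le\varphi(y).
\end{equation}
\end{proposition}

Put $z_\theta(q)=v(q;\theta)-\varphi(\theta)$. Subtracting the inequalities in
\eqref{eq:MM} eliminates the transfer and gives
\begin{equation}\label{eq:P}
\text{for all $x,y\in\Theta$ there is $q\in\Q$ with } z_x(q)\ge z_y(q).
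\end{equation}
Our main result is that this condition can always be met by a small mechanism.

\begin{proposition}\label{prop:main}
Fix a delegation set $\Q$ and a premium $\varphi$, and let $K(n)$ be any
applicable entry of Table~\ref{tab:K}. The following are equivalent.
\begin{itemize}
\item[(i)] Some mechanism with delegation set $\Q$ implements $\varphi$.
\item[(ii)] Condition \eqref{eq:P} holds.
\item[(iii)] A default delegation with delegation set $\Q$, at most $n-1$ appeals,
and size at most $K(n)$ fully implements $\varphi$.
\end{itemize}
\end{proposition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $\Q$ an interval, $v$ continuous in $q$ & No restriction\\ \hline
General $v$ & $\fl{n^2/4}$ & $\max\{n,\fl{n^2/4}\}$\\ \hline
Increasing differences & $n-1$ & $n$\\ \hline
\end{tabular}
\caption{The number $K(n)$ of defaults needed with $n$ states.}
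\label{tab:K}
\end{table}

To see the idea, suppose a mechanism is correct in every state but $x$, where it
underpays the worker. Give her an appeal to a list of contracts, each of which
yields exactly her target in state $x$. She gains nothing by appealing in another
state as long as the firm can then find an entry that yields at most her target.
For a badly chosen $x$ this takes $n-1$ entries. The key step is that a state
needing a long list forces some other state to need only a short one, whichever
party has to appeal. Hence some state can always be added at a cost of at most
$\fl{n/2}$ defaults.

\subsection{Implementation with equity concerns}

Without externalities, the first best gives the regulator no reason to prohibit
any quality. The first column of Table~\ref{tab:K} then applies.

\begin{corollary}\label{cor:equity}
Let $u_w$ and $u_f$ be continuous in $q$. If any mechanism implements a
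$\beta$-SWF, then a default delegation with appeals fully implements it with
$\Q=X$ and size at most $\fl{n^2/4}$. Under increasing differences, size $n-1$
suffices.
\end{corollary}

For $n=2$ the size is one, so there are no appeals, and we recover Proposition~2
of \citet{HN}. For $n=3$ the size is two. The failure of default delegation with
three states is therefore always repaired by letting one designated party elect
one alternative default.

\subsection{Implementation with externality concerns}

With externalities the regulator must prohibit tempting qualities, which may
leave gaps in the delegation set. Given first-best qualities $(q_\theta)$, the
qualities that it can afford to permit are
\[
\Q^*=\{q\in X: s(q;\theta)\le s(q_\theta;\theta)\text{ for all }\theta\in\Theta\}.
\]

\begin{corollary}\label{cor:ext}
Let $\beta>0$ and $\gamma\ge0$. A first-best rule is implementable if and only if
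every $q_\theta$ lies in $\Q^*$ and \eqref{eq:P} holds for $\Q=\Q^*$ and
$\varphi(\theta)=(\frac12-\delta)s(q_\theta;\theta)$. In that case a default
delegation with appeals of size at most $\max\{n,\fl{n^2/4}\}$ fully implements
it. Under increasing differences, size $n$ suffices.
\end{corollary}

For general preferences, externalities thus raise the bound by one when $n$ is
two or three, and not at all when $n\ge4$.

\subsection{Limitations of smaller mechanisms}

No game form improves on these bounds.

\begin{proposition}\label{prop:sharp}
Fix $n\ge2$, $\delta\in[0,1]$ and $\beta>0$. In each of the following cases there
are preferences, smooth in $q$, for which the $\SWF$ is implementable but every
implementing mechanism uses at least the stated number of defaults:
\begin{itemize}
\item[(i)] $\fl{n^2/4}$ defaults, with $\gamma=0$;
\item[(ii)] $n-1$ defaults, with $\gamma=0$ and increasing differences;
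\item[(iii)] $n$ defaults, with any given $\gamma>0$ and increasing differences.
\end{itemize}
Hence every entry of Table~\ref{tab:K} is the least possible, as are the bounds
in Corollaries~\ref{cor:equity} and~\ref{cor:ext}.
\end{proposition}

The proof also shows that the bound in (i) survives lotteries and mixed
equilibria. For the deterministic mechanisms studied here, it holds on an open
set of preferences.

These are worst cases. Some growth with $n$ is unavoidable, however, in every
smooth environment. If $v(\cdot;x)-v(\cdot;y)$ is constant on $\Q$, then
\eqref{eq:P} forces $z_x=z_y$ and the states $x$ and $y$ can be merged, so we set
such duplicates aside.

\begin{proposition}\label{prop:generic}
Let $\Q$ be an interval and let $v$ be locally Lipschitz in $q$. Suppose that
$v(\cdot;x)-v(\cdot;y)$ is nonconstant on $\Q$ whenever $x\ne y$. Then the
implementable premia form a subset of $\R^n$ with nonempty interior, and almost
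all of them require at least $\lceil n/2\rceil$ defaults.
\end{proposition}

In such an environment, a single default delivers every implementable premium if
and only if $n=2$.

\section{Second-Best Analysis: The Cost of a Short List}\label{sec:second}

We now fix the number of defaults and let the state space be large.

\subsection{Set up}

Let $\Theta$ be a closed subset of $[0,1]$ with an arbitrary prior. Let $X$ be
compact, let $u_w$, $u_f$ and $U_r$ be continuous, and suppose that $u_w$ and
$u_f$ are $L$-Lipschitz in $\theta$ for each $q$. We consider closed delegation
sets and measurable outcome rules. Write $W_\infty$ for the supremum of expected
welfare over all implementable rules. Write $W_k$ for the supremum over rules
implementable with at most $k$ defaults.

\subsection{Welfare guarantees}

\begin{proposition}\label{prop:rates}
For every $k\ge4$ and all $\beta$, $\gamma$ and $\delta$:
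\begin{itemize}
\item[(i)] $W_\infty-W_k\le 36\,\beta L^2/\sqrt{k}$;
\item[(ii)] if the $\SWF$ is implementable, $W_\infty-W_k\le16\,\beta L^2/k$;
\item[(iii)] if $v$ has increasing differences, $W_\infty-W_k\le1280\,\beta L^2/k^2$.
\end{itemize}
Default delegation with appeals achieves these guarantees. Conversely, for every
$k\ge4$, $\delta\in[0,1]$ and $\beta,L>0$, the three classes contain environments
in which $W_\infty-W_k$ is at least
\[
\frac{\beta L^2}{108\sqrt k},\qquad \frac{\beta L^2}{162\,k},\qquad
\frac{\beta L^2}{256\,k^2},
\]
respectively.
\end{proposition}

By Proposition~\ref{prop:main}, $k$ defaults can match any mechanism on a grid of
about $2\sqrt k$ states. Transfers between grid points are then wrong by
$O(k^{-1/2})$. This error has a first-order cost when some inequity is
unavoidable, and a second-order cost when the target is the first best. Under
increasing differences the grid can have order $k$ points. Moreover, the
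regulator can then make its errors favor whichever party is behind, which removes
the first-order cost.

\subsection{An application to platform work}

The application in \citet{HN} has $u_w=-(q-\theta)^2$ and $u_f=R-q^2$, with
$\theta$ uniform on $[0,1]$. Here the loss under full freedom of contract can be
computed exactly.

\begin{proposition}\label{prop:platform}
In this model let $\gamma=0$, $\delta<1$ and $\Q=X=\R$. Among mechanisms with at
most $k\ge1$ defaults, the least expected loss relative to the first best is
\[
\frac{\beta(3-2\delta)^2}{720\,k^4}.
\]
It is attained by letting the worker choose among $k$ defaults with qualities
\[
q_j=\frac{(3-2\delta)(2j-1)}{8(1-\delta)k},\qquad j=1,\dots,k.
\]
\end{proposition}

For $k=1$ this gives the default qualities found by Hitzig and Niswonger, namely
$3/8$ when $\delta=0$ and $1/2$ when $\delta=1/2$. When $\delta=0$, replacing the
default $3/8$ by a choice between $3/16$ and $9/16$, with suitable transfers,
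divides the loss by sixteen.

\section{Discussion}\label{sec:discussion}

The two-state foundation for default delegation is the first case of a general
result. With any finite number of states, the delegation set determines quality,
and a baseline default with rights of appeal delivers every distribution of
surplus that any mechanism can deliver. The regulator never needs simultaneous
reports, and it does not have to select among equilibria.

The amount of law required depends on how the state affects preferences. Under
increasing differences, one default per state is enough and short lists perform
well. Without that structure, the regulator may need a separate default for each
pair of states drawn from two halves of the state space. Our counts of defaults
are exact in the worst case. The welfare bounds in Proposition~\ref{prop:rates}
are exact in order, and we have not optimized their constants.

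\appendix
\section{Proofs}\label{sec:proofs}

\subsection*{Proposition \ref{prop:MM}.}

Let $(m_w^\theta,m_f^\theta)$ be the implementing equilibrium in state $\theta$,
and take $d=g(m_w^x,m_f^y)$. In state $x$ the firm can induce $d$ unilaterally, so
$V(d;x)\ge\varphi(x)$ by \eqref{eq:payoffs}. In state $y$ the worker can induce
$d$ unilaterally, so $V(d;y)\le\varphi(y)$. \qed

\subsection*{Proposition \ref{prop:main}.}

Clearly (iii) implies (i), and (i) implies (ii) by Proposition~\ref{prop:MM}.
Assume (ii). We use four lemmas.

\begin{lemma}\label{lem:full}
A default delegation with appeals fully implements the premium $\varphi_J$ defined
by \eqref{eq:recursion}.
\end{lemma}

\begin{proof}
In each state the game is finite and constant-sum, with perfect information.
Backward induction gives a pure equilibrium with $V=\varphi_J(\theta)$, so every
Nash equilibrium has $\E V=\varphi_J(\theta)$. Write such an equilibrium in
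behavior strategies. At a node reached with positive probability, the mover is
indifferent among the actions that it plays with positive probability. The
conditional expectation of $V$ is therefore constant along every path of positive
probability. Hence $V=\varphi_J(\theta)$ almost surely, and $V$ determines the
final contract.
\end{proof}

Call a default delegation with appeals \emph{exact on} $T\subseteq\Theta$ if its
premium equals $\varphi$ on $T$. For $q\in\Q$ and $x\in\Theta$, define the default
$d(q,x)=(q,-z_x(q))$. Then
\begin{equation}\label{eq:excess}
V(d(q,x);\theta)-\varphi(\theta)=z_\theta(q)-z_x(q).
\end{equation}
In particular, the single default $d(q,x)$ is exact on $\{x\}$.

Let $|T|\ge2$ and $x\in T$. Define $N_w(x,T)$ as the least size of a set
$P\subseteq\Q$ such that every $y\in T\setminus\{x\}$ has some $q\in P$ with
$z_x(q)\ge z_y(q)$. Define $N_f(x,T)$ in the same way with the inequality
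reversed, and let $N(x,T)$ be the larger of the two. By \eqref{eq:P},
$1\le N(x,T)\le|T|-1$.

\begin{lemma}\label{lem:add}
If a default delegation with appeals is exact on $T\setminus\{x\}$, then adding one
appeal with at most $N(x,T)$ entries makes it exact on $T$.
\end{lemma}

\begin{proof}
Let $\psi$ be its premium. If $\psi(x)\le\varphi(x)$, take $P$ attaining
$N_w(x,T)$ and give the worker an appeal to $D=\{d(q,x):q\in P\}$. By
\eqref{eq:excess}, the function $\min_{d\in D}V(d;\cdot)$ equals $\varphi$ at $x$
and is at most $\varphi$ on $T\setminus\{x\}$. Its maximum with $\psi$ therefore
equals $\varphi$ on $T$.

If $\psi(x)>\varphi(x)$, take $P$ attaining $N_f(x,T)$ and give the corresponding
appeal to the firm. Now $\max_{d\in D}V(d;\cdot)$ equals $\varphi$ at $x$ and is at
least $\varphi$ on $T\setminus\{x\}$. Its minimum with $\psi$ equals $\varphi$ on
$T$.
\end{proof}

\begin{lemma}\label{lem:key}
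If $|T|=t\ge2$, then $N(y,T)\le\fl{t/2}$ for some $y\in T$.
\end{lemma}

\begin{proof}
Pick $x\in T$. If $N(x,T)\le\fl{t/2}$ we are done. Replacing $z$ by $-z$ preserves
\eqref{eq:P} and exchanges $N_w$ with $N_f$, so we may otherwise assume that
$m=N_w(x,T)\ge\fl{t/2}+1\ge2$.

Let $\{q_1,\dots,q_m\}$ attain $N_w(x,T)$. By minimality, for each $i$ there is a
state $y_i\in T\setminus\{x\}$ served by $q_i$ alone. These states are distinct,
and
\begin{equation}\label{eq:private}
z_{y_i}(q_i)\le z_x(q_i)<z_{y_j}(q_i)\qquad\text{for all } j\ne i.
\end{equation}
Let $Y=\{x,y_1,\dots,y_m\}$. Choose $j\in\{2,\dots,m\}$ to maximize
$z_{y_j}(q_1)$. By \eqref{eq:private}, the state $y_j$ maximizes $z_\theta(q_1)$
over $\theta\in Y$, and it minimizes $z_\theta(q_j)$ over $\theta\in Y$.

Thus, for $y_j$, one quality handles all of $Y$ in the definition of $N_w$, and
one quality does so in the definition of $N_f$. By \eqref{eq:P}, each of the
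$t-m-1$ states outside $Y$ requires at most one more quality in either case. Hence
\[
N(y_j,T)\le t-m\le\lceil t/2\rceil-1\le\fl{t/2}. \qedhere
\]
\end{proof}

By Lemmas~\ref{lem:add} and~\ref{lem:key}, for $t=1,2,3$ any set of $t$ states
admits an exact mechanism of size at most $t$, with at most $t-1$ appeals. For
four states these lemmas give size five. One default can be saved.

\begin{lemma}\label{lem:four}
Any set $T$ of four states admits an exact mechanism of size at most four, with at
most three appeals.
\end{lemma}

\begin{proof}
Let $A$ be the set of states that minimize $z_\theta(q)$ over $\theta\in T$ for
some $q\in\Q$. Let $B$ be the set of states that maximize it for some $q\in\Q$. If
$x\in A\cap B$, then $N(x,T)=1$, and Lemma~\ref{lem:add} gives size at most $3+1$.

Suppose instead that $A\cap B=\emptyset$. If $B$ were a singleton, its element
would be the strict maximizer at every $q$, contrary to \eqref{eq:P}. The same
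reasoning applies to $A$. So $A=\{a_1,a_2\}$ and $B=\{b_1,b_2\}$.

Use \eqref{eq:P} to choose $q_{ij}$ with $z_{a_i}(q_{ij})\ge z_{b_j}(q_{ij})$. At
this quality $b_j$ is not a maximizer, since otherwise $a_i$ would be one too.
Likewise $a_i$ is not a minimizer. Hence, at $q_{ij}$,
\[
z_{b_{3-j}}\ge z_{a_i}\ge z_{b_j}\ge z_{a_{3-i}}.
\]
By \eqref{eq:excess}, $V(d;\theta)-\varphi(\theta)$ then has the following signs:
\[
\begin{array}{l|cccc}
 & a_1 & a_2 & b_1 & b_2\\ \hline
d_1=d(q_{11},a_1) & 0 & \le0 & \le0 & \ge0\\
d_2=d(q_{12},b_2) & \ge0 & \le0 & \ge0 & 0\\
d_3=d(q_{22},a_2) & \le0 & 0 & \ge0 & \le0\\
d_4=d(q_{21},b_1) & \le0 & \ge0 & 0 & \ge0
\end{array}
\]
Take the baseline $d_4$ and the appeals $(f,\{d_3\})$ and $(w,\{d_1,d_2\})$,
numbered in that order. The resulting premium is
\[
\max\bigl\{\min\{V(d_3;\cdot),V(d_4;\cdot)\},\ \min\{V(d_1;\cdot),V(d_2;\cdot)\}\bigr\}.
\]
Both minima are at most $\varphi$ on $T$. The first equals $\varphi$ at $a_2$ and
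$b_1$, and the second equals $\varphi$ at $a_1$ and $b_2$.
\end{proof}

We now derive the four entries of Table~\ref{tab:K}. Each added state costs one
appeal, so at most $n-1$ appeals are used. Lemma~\ref{lem:full} gives full
implementation.

\emph{General $v$, no restriction.} We have shown that size $t$ suffices for
$t\le4$ states. For $t\ge5$, remove the state given by Lemma~\ref{lem:key}, apply
induction to the rest, and restore that state by Lemma~\ref{lem:add}. The size is
at most
\[
\fl{(t-1)^2/4}+\fl{t/2}=\fl{t^2/4}.
\]

\emph{General $v$, continuous on an interval.} For two states $x$ and $y$,
condition \eqref{eq:P} and the intermediate value theorem give $q\in\Q$ with
$z_x(q)=z_y(q)$. Then $d(q,x)$ alone is exact on $\{x,y\}$; this is the argument
of \citet{HN}. The same induction can therefore start from $t=2$ with size one.

\emph{Increasing differences.} Choose a quality satisfying \eqref{eq:P} for each
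ordered pair of states, and let $\qubar$ and $\qbar$ be the least and the greatest
of these. If $x>y$, then $z_x-z_y$ is nondecreasing, so it is nonnegative at
$\qbar$ and nonpositive at $\qubar$. Hence $N(\max T,T)=1$ whenever $|T|\ge2$. Add
the states in increasing order. This gives size at most $n$. In the continuous
case the first two states share a default, which gives size at most $n-1$. \qed

\subsection*{Corollaries \ref{cor:equity} and \ref{cor:ext}.}

Since transfers are unrestricted and $\beta>0$, a first-best rule equalizes
payoffs, and $q_\theta$ maximizes $s+\gamma U_r$ over $X$. Bargaining on $\Q$ can
yield all the qualities $q_\theta$ exactly when
$\{q_\theta:\theta\in\Theta\}\subseteq\Q\subseteq\Q^*$. Every such $\Q$ has
$S(\theta)=s(q_\theta;\theta)$, and so has the same first-best premium
$\varphi=(\frac12-\delta)S$. Condition \eqref{eq:P} is preserved when $\Q$ is
enlarged to $\Q^*$. Corollary~\ref{cor:ext} now follows from
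Proposition~\ref{prop:main}. If $\gamma=0$, then $\Q^*=X$ is an interval, which
gives Corollary~\ref{cor:equity}. \qed

\subsection*{Proposition \ref{prop:sharp}.}

We first describe a family of preferences that is used again for
Proposition~\ref{prop:rates}. Partition a finite state space into nonempty sets
$A$ and $B$. Choose pairwise disjoint open intervals $I_{ab}\subset(0,1)$, one for
each $(a,b)\in A\times B$. Let $\lambda_{ab}:\R\to[0,1]$ be smooth, vanish outside
$I_{ab}$, and attain the value one. For $\rho,\varepsilon>0$ set
\begin{equation}\label{eq:example}
v(q;a)=-\rho+\varepsilon\sum_{b\in B}\lambda_{ab}(q),\qquad
v(q;b)=\rho-\varepsilon\sum_{a\in A}\lambda_{ab}(q).
\end{equation}
At $q=0$, $v$ is constant on $A$ and constant on $B$. For $a\in A$ and $b\in B$,
\begin{equation}\label{eq:gap}
\min_q\,[v(q;b)-v(q;a)]=2\rho-2\varepsilon,\qquad
v(q;b)-v(q;a)\ge2\rho-\varepsilon\ \text{ if } q\notin I_{ab}.
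\end{equation}

In all three parts let $X=\R$, $\Theta=\{1,\dots,n\}$ and
$s(q;\theta)=-(q-\theta)^2$. When $\gamma=0$, the first best has $q_\theta=\theta$,
$S=0$ and $\varphi=0$.

\medskip\noindent\emph{Part (i).}
Use \eqref{eq:example} with $|A|=\fl{n/2}$ and $\rho=\varepsilon=1$. Any two states
have equal values of $v$ at some quality. So \eqref{eq:P} holds on $\Q=\R$, and the
first best is implementable. By Proposition~\ref{prop:MM}, for each $(a,b)$ an
implementing mechanism uses a default with $v(q_d;a)\ge v(q_d;b)$. By
\eqref{eq:gap}, $q_d\in I_{ab}$. The mechanism therefore uses at least
$|A||B|=\fl{n^2/4}$ different default qualities.

If lotteries and mixed equilibria are allowed, the proof of
Proposition~\ref{prop:MM} yields a lottery over defaults that satisfies
\eqref{eq:MM} in expectation. The difference $v(q;b)-v(q;a)$ is nonnegative
everywhere and at least one outside $I_{ab}$. So this lottery puts all its mass on
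qualities in $I_{ab}$, and the count is unchanged.

For an open set of examples, take $\rho=1$ and $\varepsilon=3/2$ instead. Then
$\max_q(z_x-z_y)\ge1$ for all $x\ne y$, while $z_a-z_b\le-1/2$ outside $I_{ab}$.
Perturb $u_w$ and $u_f$ by continuous functions of supremum norm less than $1/8$.
This moves each of $v$ and $\tau$ by less than $1/8$, and so moves each
$z_x-z_y$ by less than $1/2$. The same conclusions follow.

\medskip\noindent\emph{Part (ii).}
Let $v(q;\theta)=q\theta-(-1)^\theta$. Any two states have equal values of $v$ at
some $q\in\R$, so the first best is implementable. Let $x$ and $y$ be consecutive
states, with $x$ even. By Proposition~\ref{prop:MM}, some default has
$q_dx+c_d\ge1$ and $q_dy+c_d\le-1$. The affine function
$\theta\mapsto q_d\theta+c_d$ then has its only zero strictly between $x$ and $y$.
So the $n-1$ consecutive pairs require different defaults.

\medskip\noindent\emph{Part (iii).}
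Let $U_r=q/(2\gamma)$ and $v(q;\theta)=\theta(q-2)$. The first best has
$q_\theta=\theta+\frac14$ and $S=-\frac1{16}$, so its premium is constant. On
$\Q=\{q_\theta:\theta\in\Theta\}$ the parties choose $q_\theta$ in state $\theta$.
Also, $z_\theta(q)$ is decreasing in $\theta$ at $q=5/4$ and increasing in $\theta$
at $q=9/4$. So \eqref{eq:P} holds and the first best is implementable.

No implementing mechanism permits the quality $2$, because
$s(2;2)>s(9/4;2)$. Hence $V(d;\cdot)$ is injective for each of its defaults $d$,
and it equals the constant premium in at most one state. By
Proposition~\ref{prop:MM} with $x=y$, every state needs a default for which this
equality holds. At least $n$ defaults are therefore used. \qed

\subsection*{Proposition \ref{prop:generic}.}

Choose a finite set $P\subseteq\Q$ on which every difference
$v(\cdot;x)-v(\cdot;y)$ with $x\neq y$ is nonconstant. Let $\varphi^\circ(\theta)$
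be the average of $v(q;\theta)$ over $q\in P$. For all $x\ne y$,
\[
\varphi^\circ(x)-\varphi^\circ(y)<\max_{q\in P}\,[v(q;x)-v(q;y)].
\]
So every premium near $\varphi^\circ$ satisfies \eqref{eq:P} and is implementable.

Suppose that one default $d$ has $V(d;\cdot)=\varphi$ at three distinct states
$x,y,y'$. Then the point $(\varphi(y)-\varphi(x),\varphi(y')-\varphi(x))$ lies on
the curve
\[
q\mapsto\bigl(v(q;y)-v(q;x),\ v(q;y')-v(q;x)\bigr).
\]
This curve is locally Lipschitz, so its image has planar measure zero. Outside a
null set of premia, therefore, each default has $V(d;\cdot)=\varphi$ in at most two
states. Proposition~\ref{prop:MM} with $x=y$ now gives the bound. \qed

\subsection*{Proposition \ref{prop:rates}.}

\emph{Upper bounds.} If $\beta=0$, transfers do not affect welfare and one default
suffices. So let $\beta>0$. Fix an implementable rule with delegation set $\Q$ and
premium $\varphi$. We keep $\Q$ and the qualities $q_\theta$, and construct appeals
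with a premium $\hat\varphi$. Write $e=\varphi-\tau$ and
$\hat e=\hat\varphi-\tau$. By \eqref{eq:welfare}, the loss is
$4\beta\,\E[\hat e^2-e^2]$.

The function $v$ is $L$-Lipschitz in $\theta$. By \eqref{eq:P}, so is every
implementable premium, including $\varphi$ and $\hat\varphi$. Since $S$ is
$2L$-Lipschitz, $\tau$ is $L$-Lipschitz and $e$ is $2L$-Lipschitz.

\medskip\noindent\emph{Parts (i) and (ii).}
Let $n=\fl{2\sqrt k}$, so that $n\ge4$, $n\ge\sqrt k$ and $\fl{n^2/4}\le k$. Divide
$[0,1]$ into $n$ equal closed cells, and pick one state from each cell that meets
$\Theta$. Proposition~\ref{prop:main} gives a mechanism of size at most $k$ that is
exact on the chosen states. Every state is within $1/n$ of a chosen one, so
$|\hat e-e|\le2L/n$ on $\Theta$.

For (ii), start from a first-best rule. Then $e=0$, and the loss is at most
$16\beta L^2/n^2\le16\beta L^2/k$.

For (i), first add a constant to all transfers in the original mechanism so that
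$\E e=0$. This preserves its equilibria and weakly raises expected welfare. Now
$|e|\le2L$, so
\[
\hat e^2-e^2\le8L^2/n+4L^2/n^2\le9L^2/n.
\]
The loss is at most $36\beta L^2/\sqrt k$.

\medskip\noindent\emph{Part (iii).}
Let $n=\fl{k/4}\ge k/8$, and again use $n$ equal closed cells. From each cell that
meets $\Theta$ take its least and greatest states, and list them all as
$x_1<\dots<x_r$. Then $r\le2n$, $x_1=\min\Theta$ and $x_r=\max\Theta$. If some state
lies strictly between $x_j$ and $x_{j+1}$, then $x_{j+1}-x_j\le1/n$.

Let $\qubar=\min\Q$ and $\qbar=\max\Q$. By \eqref{eq:P} and increasing differences,
every premium $\psi$ that is implementable on $\Q$ satisfies
\[
v(\qubar;\theta')-v(\qubar;\theta)\le\psi(\theta')-\psi(\theta)
\le v(\qbar;\theta')-v(\qbar;\theta)\qquad\text{for }\theta<\theta'.
\]
Put $\ell_j^-=V(d(\qubar,x_j);\cdot)$ and $\ell_j^+=V(d(\qbar,x_j);\cdot)$. If such
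a $\psi$ has $\psi(x_j)=\varphi(x_j)$, it follows that
\begin{equation}\label{eq:cone}
\ell_j^+\le\psi\le\ell_j^-\ \text{ for }\theta\le x_j,\qquad
\ell_j^-\le\psi\le\ell_j^+\ \text{ for }\theta\ge x_j.
\end{equation}
This applies in particular to $\psi=\varphi$. The functions $\ell_{j+1}^\pm$ and
$\ell_j^\pm$ differ by constants, so comparing them at $x_j$ shows that
$\ell_{j+1}^-\ge\ell_j^-$ and $\ell_{j+1}^+\le\ell_j^+$.

Start from the baseline $d(\qubar,x_1)$. Suppose the mechanism built so far has
premium $\psi$ with $\psi(x_j)=\varphi(x_j)$. Two further appeals, each with one
entry, produce either of the premia
\[
\psi^{\mathrm{up}}=\min\{\max\{\psi,\ell_j^+\},\ell_{j+1}^-\},\qquad
\psi^{\mathrm{down}}=\max\{\min\{\psi,\ell_j^-\},\ell_{j+1}^+\}.
\]
By \eqref{eq:cone} and the comparison that follows it, both equal $\psi$ for
$\theta\le x_j$. On $\Theta\cap[x_j,x_{j+1}]$ we have
\[
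\psi^{\mathrm{down}}=\max\{\ell_j^-,\ell_{j+1}^+\}\le\varphi
\le\min\{\ell_j^+,\ell_{j+1}^-\}=\psi^{\mathrm{up}},
\]
with equality at both endpoints. Choose $\psi^{\mathrm{down}}$ if $e(x_j)\ge0$, and
$\psi^{\mathrm{up}}$ otherwise. After $r-1$ steps the size is $2r-1\le k$, and the
final premium $\hat\varphi$ equals $\varphi$ at every $x_j$.

Consider a state $\theta\in(x_j,x_{j+1})$, and let
$\eta=|\hat\varphi(\theta)-\varphi(\theta)|$. The nearer endpoint is within
$1/(2n)$ of $\theta$, so $\eta\le L/n$. If $e(x_j)\ge0$, then
$\hat e(\theta)=e(\theta)-\eta$ and $e(\theta)\ge-2L/n$. Hence
\[
\hat e(\theta)^2-e(\theta)^2=\eta^2-2\eta\,e(\theta)\le5L^2/n^2.
\]
The case $e(x_j)<0$ is symmetric. The loss is at most
$20\beta L^2/n^2\le1280\beta L^2/k^2$.

\medskip\noindent\emph{Lower bounds.}
In each example $\gamma=0$, $s(q;\theta)=-q^2$, $0\in X$, and the prior is uniform
on a finite set $\Theta$. For any delegation set, $S\le0$ and $\tau$ do not depend
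on the state. So expected welfare is at most $-4\beta\,\E e^2$, and differences of
$e$ across states equal differences of $\varphi$. For $\Q=X$ we have $S=\tau=0$.

\medskip\noindent\emph{Classes (i) and (ii).}
Let $m=\lceil2\sqrt k\rceil$, so that $4\le m\le3\sqrt k$. Take $X=[0,1]$ and
\[
A=\Bigl\{\frac{i}{3m}:1\le i\le m\Bigr\},\qquad
B=\Bigl\{1-\frac{i}{3m}:1\le i\le m\Bigr\}.
\]
Use \eqref{eq:example} with $\varepsilon=L/(3m)$ and $\varepsilon\le\rho\le L/6$.
Values of $v$ differ by at most $\varepsilon$ within $A$ or within $B$, and by at
most $2\rho\le L/3$ between them. The preferences are therefore $L$-Lipschitz in
$\theta$.

The premium equal to $-(\rho-\varepsilon)$ on $A$ and $\rho-\varepsilon$ on $B$
satisfies \eqref{eq:P} on $\Q=X$, because any two states have equal values of $z$
at some quality. Thus $W_\infty\ge-4\beta(\rho-\varepsilon)^2$.

Now take any mechanism with at most $k$ defaults. Call a pair $(a,b)$
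\emph{missed} if none of its default qualities lies in $I_{ab}$. At most $k$ pairs
are not missed. Take a maximal matching of missed pairs, of size $\mu$. None of the
$(m-\mu)^2$ pairs of unmatched states is missed, so $(m-\mu)^2\le k\le m^2/4$ and
$\mu\ge m/2$. Extend this matching arbitrarily to a perfect matching of $A$ with
$B$.

By Proposition~\ref{prop:MM} and \eqref{eq:gap}, $e(b)-e(a)$ is at least
$2\rho-2\varepsilon\ge0$ for every pair, and at least $2\rho-\varepsilon$ for every
missed pair. Since $\frac12(e(a)^2+e(b)^2)\ge\frac14(e(b)-e(a))^2$, averaging over
the matching gives
\[
\E e^2\ge\tfrac12(\rho-\varepsilon/2)^2+\tfrac12(\rho-\varepsilon)^2.
\]
Therefore
\[
W_\infty-W_k\ge2\beta\bigl(\rho\varepsilon-\tfrac34\varepsilon^2\bigr)
\ge\tfrac12\beta\rho\varepsilon.
\]
With $\rho=L/6$ this is at least $\beta L^2/(108\sqrt k)$. With $\rho=\varepsilon$
the first best is implementable, and the loss is at least $\beta L^2/(162k)$.

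\medskip\noindent\emph{Class (iii).}
Let $m=4k$, $\Theta=\{i/m:1\le i\le m\}$, $X=[-L/2,L/2]$ and $\varepsilon=L/(4m)$.
Put $\sigma(i/m)=(-1)^i\varepsilon$ and $v(q;\theta)=q\theta-\sigma(\theta)$. This
$v$ has increasing differences. Since $\sigma$ is $L/2$-Lipschitz, $v$ is
$L$-Lipschitz in $\theta$, and any two states have equal values of $v$ at some
$q\in X$. So the first best is implementable and $W_\infty=0$.

Take a mechanism with at most $k$ defaults, and associate with each default the
affine function $p_d(\theta)=q_d\theta+c_d-\tau$. Then
$V(d;\cdot)-\varphi=p_d-(e+\sigma)$. Split $\Theta$ into $2k$ disjoint pairs of
consecutive states. If $|e|<\varepsilon$ at both states of a pair, then $e+\sigma$
has strictly opposite signs at them. By Proposition~\ref{prop:MM}, some $p_d$ then
has its only zero between them. This can happen for at most $k$ pairs. So
$|e|\ge\varepsilon$ in at least $k$ of the $4k$ states, and the loss is at least
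$\beta\varepsilon^2=\beta L^2/(256k^2)$. \qed

\subsection*{Proposition \ref{prop:platform}.}

Here $S(\theta)=R-\theta^2/2$, and the loss is $4\beta\,\E(\varphi-\tau)^2$. With
$\kappa=(3-2\delta)/4$, direct substitution gives
\[
V(d;\theta)-\tau(\theta)=-\kappa\theta^2+2(1-\delta)q_d\,\theta+\text{constant},
\]
and $c_d$ sets the constant freely. Since $\delta<1$, the available functions
$V(d;\cdot)-\tau$ are exactly those of the form
$\kappa[\alpha-(\theta-\theta_0)^2]$ with $\alpha,\theta_0\in\R$. The corresponding
quality is $q_d=\kappa\theta_0/(1-\delta)$.

For default $j$, take $\theta_0=(2j-1)/(2k)$ and $\alpha=1/(12k^2)$. This gives the
stated qualities. The worker selects the default whose $\theta_0$ is nearest to the
state. Since
\[
\int_{-h/2}^{h/2}\bigl(t^2-h^2/12\bigr)^2\,dt=h^5/180,
\]
the loss is $4\beta\kappa^2/(180k^4)$, which is the stated value.

Conversely, any mechanism with at most $k$ defaults partitions $[0,1]$ into at most
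$k$ measurable sets, on each of which $\varphi=V(d;\cdot)$ for a single default $d$.
Let $E$ be such a set, of measure $h>0$. Let $Y=|\theta-\theta_0|$ for $\theta$
uniform on $E$. The density of $Y$ is at most $2/h$, so its quantile function $F$
satisfies $F(t)\ge ht/2$ and $F(t)-F(t')\ge h(t-t')/2$ for $t>t'$. Hence
$F(t)^2-F(t')^2\ge\frac{h^2}{4}(t^2-t'^2)$. The variance of a random variable is
half the mean squared difference of two independent copies. With $Z$ uniform on
$[0,1]$, it follows that
\[
\int_E[\alpha-(\theta-\theta_0)^2]^2\,d\theta\ge h\operatorname{Var}(Y^2)
\ge\frac{h^5}{16}\operatorname{Var}(Z^2)=\frac{h^5}{180}.
\]
The measures $h$ sum to one, so by convexity their fifth powers sum to at least
$k^{-4}$. The loss is therefore at least $4\beta\kappa^2/(180k^4)$. \qed

\end{document}
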